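# A semigroup proof of Li's weak uniform cover theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xue-Mei Li proved that a diffusion with a weak uniform cover does not explode. We derive this from the semigroup law alone, without constructing stopping times or using the strong Markov property. The same short lemma gives her theorems on extension to a compactification and on the $C_0$ property.

## 1. The theorem and earlier proofs

Let $X$ be a diffusion on a manifold $M$, with laws $\mathbb P_x$ and explosion time $\xi$. From time $\xi$ on, $X$ sits at a cemetery point outside $M$. For bounded measurable $f$ and open $U\subset M$, write

$$
P_tf(x)=\mathbb E_x[f(X_t);\,t<\xi],\qquad \tau_U=\inf\{t\ge0:X_t\notin U\}\le\xi .
$$

**Definition** ([Li94, Definition 2.2]). A *weak uniform cover* consists of

- connected open sets $U_n^0\subset U_n$ with $\bigcup_n U_n^0=M$,
- open sets $K_1\subset K_2\subset\cdots$ with $\bigcup_m K_m=M$,
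- numbers $\delta_1\ge\delta_2\ge\cdots>0$ with $\sum_m\delta_m=\infty$, and a constant $C>0$,

satisfying the following two conditions.

**(W1)** Each $U_n$ lies in some $K_m$, and meets $\partial K_m$ for at most one index $m$.

**(W2)** If $x\in U_n^0$ and $U_n\subset K_m$, then $\mathbb P_x(\tau_{U_n}<h)\le Ch^2$ for $0<h<\delta_m$.

Taking limits from the right in $h$, we may replace $\tau_{U_n}<h$ by $\tau_{U_n}\le h$ in (W2). Li also assumes that $\tau_{U_n}<\xi$ whenever $\tau_{U_n}$ is finite, which we do not need. None of the sets is assumed relatively compact.

**Theorem 1** ([Li94, Theorem 2.4]). *If $X$ has a weak uniform cover, then $\mathbb P_x(\xi=\infty)=1$ for every $x\in M$.*

### Earlier proofs

The method of uniform covers is due to Itô [It50], Clark [Cl73] and Elworthy [El82]. It restarts the process each time it leaves a chart. Hsu [Hs89] used successive exit times from balls to treat Brownian motion under a Ricci curvature condition. Li's theorem contains both non-explosion arguments; see also [Li92, Chapter 4].

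Hers is the only proof I know in this generality. It has four steps:

1. Construct the successive exit times $T_k$, choosing the next set of the cover measurably at each exit.
2. Estimate $T_k-T_{k-1}$ by the strong Markov property (her Lemma 2.2).
3. Replace $(\delta_m)$ by a smaller monotone sequence which is square summable but not summable (her Lemma 2.3).
4. Apply a union bound to the events $\{T_k-T_{k-1}<\varepsilon\delta_{m+k}\}$ and let $\varepsilon\to0$.

For estimates that are uniform in space, another standard method iterates Laplace transforms of exit times; see for example [GT12, Section 3]. It gives stronger tail bounds, but relies on path continuity together with the strong Markov property or a maximum principle.

### What is new

The theorems are Li's, and the contribution is the proof. We observe the process only at deterministic times. This removes steps 1–3 and turns step 4 into a one-line operator inequality. The proof of Theorem 1 uses only that $(P_t)$ is a positive semigroup with $P_t1\le1$. Section 2 contains the whole proof and cites no other result.

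Section 3 obtains Li's two theorems on behaviour at infinity, for which she gives separate stopping-time arguments, from the same lemma. Section 4 records weaker hypotheses under which the proof still works.

Two ideas are borrowed. Time allowances proportional to $\delta_m$ appear in Li's step 4. Moving through an exhaustion by deterministic time steps with divergent sum is familiar from uniqueness theorems for the heat equation, in particular Grigor'yan's [Gr87].

## 2. Proof of Theorem 1

**Lemma.** *Let $(Q_t)$ be a semigroup of sub-Markov kernels. Suppose that measurable sets $A_0,\dots,A_p$ and numbers $d_1,\dots,d_p>0$ satisfy*

$$
Q_h\mathbf 1_{A_k}\ge\mathbf 1_{A_{k-1}}-Ch^2\qquad(0<h<d_k,\ \ 1\le k\le p). \tag{1}
$$

*Then, for $0<t<S:=d_1+\dots+d_p$,*

$$
Q_t1\ge1-Ct^2\,\frac{\max_k d_k}{S}\qquad\text{on }A_0 .
$$

*Proof.* Put $h_k=td_k/S$, so that $h_k<d_k$ and $\sum h_k=t$. If $f\ge g-c$ for a constant $c\ge0$, then $Q_hf\ge Q_hg-c$. Applying (1) for $k=p,\dots,1$ therefore gives

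$$
Q_t1\ \ge\ Q_{h_1}\cdots Q_{h_p}\mathbf 1_{A_p}\ \ge\ \mathbf 1_{A_0}-C\sum_k h_k^2\ \ge\ \mathbf 1_{A_0}-Ct\max_k h_k .\qquad\square
$$

*Proof of Theorem 1.* First,

$$
U_n\cap\overline{K_j}\ne\emptyset\quad\Longrightarrow\quad U_n\subset K_{j+1}. \tag{2}
$$

Indeed, such a $U_n$ meets $K_j$, because it is open. If it also had a point outside $K_{j+1}$, then, being connected, it would meet both $\partial K_j$ and $\partial K_{j+1}$. This contradicts (W1).

For $x\in K_j$, choose $n$ with $x\in U_n^0$. By (2) and (W2),

$$
P_h\mathbf 1_{K_{j+1}}(x)\ge\mathbb P_x(\tau_{U_n}>h)\ge1-Ch^2\qquad(0<h<\delta_{j+1}).
$$

So the Lemma applies with $Q=P$, $A_k=K_{m+k}$ and $d_k=\delta_{m+k}$. For $x\in K_m$, $t>0$ and all large $p$, it gives

$$
\mathbb P_x(\xi\le t)=1-P_t1(x)\le\frac{C\,t^2\,\delta_1}{\delta_{m+1}+\dots+\delta_{m+p}} .
$$

The right side tends to $0$ as $p\to\infty$. Since $m$ and $t$ are arbitrary, the theorem follows. $\square$

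## 3. Behaviour at infinity

Let $\overline M$ be a first countable Hausdorff compactification of $M$. Following [Li94, Definition 3.1], call the cover *regular* if, whenever $x_j\in U_{n_j}^0$ and $x_j\to z\in\overline M\setminus M$, each neighbourhood of $z$ contains $U_{n_j}$ for all large $j$.

**Theorem 2** ([Li94, Theorems 3.2 and 4.1, Corollary 5.4]). *Suppose that $X$ has a regular weak uniform cover, and that either*

*(a) all the $\delta_m$ equal one number $\delta$, or*

*(b) $\overline M$ is the one-point compactification.*

*Then for every $z\in\overline M\setminus M$, every open neighbourhood $W$ of $z$ and every $t>0$,*

$$
\lim_{x\to z}\mathbb P_x(\tau_{W\cap M}\le t)=0. \tag{3}
$$

*Consequently, for every $f\in C(\overline M)$ we have $P_sf(x)\to f(z)$ as $x\to z$, uniformly in $s\le t$.*

Statement (3) says that the process extends to the boundary as the identity, continuously in probability and uniformly on bounded time intervals. In case (b) it is the hitting-time form of the $C_0$ property [Az74], which is the form Li proves.

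*Proof.* Put $D=W\cap M$. We apply the Lemma to the killed semigroup

$$
Q_hf(x)=\mathbb E_x[f(X_h);\,h<\tau_D].
$$

It satisfies $Q_t1(x)=\mathbb P_x(\tau_D>t)$, and $Q_h\mathbf 1_A(x)\ge\mathbb P_x(\tau_U>h)$ whenever $U$ is open and $U\subset A\subset D$.

Every open neighbourhood $V$ of $z$ contains an open neighbourhood $V'$ of $z$ such that

$$
U_n^0\cap V'\ne\emptyset\quad\Longrightarrow\quad U_n\subset V. \tag{4}
$$

Otherwise a countable base at $z$ would give points $x_j\to z$ with $x_j\in U^0_{n_j}$ and $U_{n_j}\not\subset V$, contradicting regularity.

*Case (a).* Fix an integer $p>t/\delta$. Put $V_p=W$, $V_{k-1}=V_k'$ and $A_k=V_k\cap M$. By (4) and (W2), condition (1) holds with $d_k=\delta$. Hence

$$
\mathbb P_x(\tau_D\le t)\le Ct^2/p\qquad(x\in V_0\cap M).
$$

Since $V_0$ is a neighbourhood of $z$ and $p$ is arbitrarily large, (3) follows.

*Case (b).* The set $H_0=M\setminus D$ is compact, so it lies in some $K_m$. Taking closures in $M$, define

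$$
G_j=\bigcup\{U_n^0:\ U_n\cap H_{j-1}\ne\emptyset\},\qquad H_j=\overline{G_j}\qquad(j\ge1).
$$

Then $G_j$ is open and contains $H_{j-1}$. By (2) and induction, $H_j\subset\overline{K_{m+j}}$. Each $H_j$ is compact, again by induction: (4) with $V=\overline M\setminus H_{j-1}$ shows that $G_j$ misses a neighbourhood of infinity.

Let $y\in H_j\setminus G_j$, and choose $n$ with $y\in U_n^0$. Then $U_n$ misses $H_{j-1}$ by the definition of $G_j$, and $U_n\subset K_{m+j+1}$ by (2). So (W2) gives

$$
\mathbb P_y(\tau_{M\setminus H_{j-1}}\le h)\le Ch^2\qquad(0<h<\delta_{m+j+1}). \tag{5}
$$

Paths are continuous and, by Theorem 1, do not explode. A path started outside $H_j$ can therefore leave $M\setminus H_{j-1}$ only after first entering $H_j$ at such a point $y$. By the strong Markov property at that entrance, (5) also holds for every starting point outside $H_j$.

Thus (1) holds with $A_k=M\setminus H_{p-k}$ and $d_k=\delta_{m+p-k+2}$. For large $p$ the Lemma gives

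$$
\sup_{x\in M\setminus H_p}\mathbb P_x(\tau_D\le t)\le\frac{C\,t^2\,\delta_1}{\delta_{m+2}+\dots+\delta_{m+p+1}} .
$$

Each $H_p$ is compact and the right side tends to $0$, so (3) follows.

The last assertion of the theorem follows from (3) and the bound

$$
|P_sf(x)-f(z)|\le\sup_W|f-f(z)|+2\|f\|_\infty\,\mathbb P_x(\tau_D\le t)\qquad(s\le t).\qquad\square
$$

## 4. Remarks

The proofs above do not depend on this section.

**1. General transition functions.** Section 2 used (W2) only through the fixed-time bound $P_h\mathbf 1_{U_n}(x)\ge1-Ch^2$. With that bound in place of (W2), it proves $P_t1=1$ for any sub-Markov transition function, including that of a process with jumps.

**2. A weaker exit estimate.** In both theorems, $Ch^2$ may be replaced by any nonnegative $\omega(h)=o(h)$. Li notes this when the $\delta_m$ are all equal. To pass from $<h$ to $\le h$ in (W2), replace $\omega(h)$ by $\sup_{0<s\le2h}\min(\omega(s),1)$, which is still $o(h)$. The error in the Lemma becomes

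$$
\sum_k\omega(h_k)\le t\max_k\frac{\omega(h_k)}{h_k}.
$$

In each application this tends to $0$, because $\max_k h_k\le t\delta_1/S\to0$.

**3. Growing constants.** Li remarks that, for constant $\delta_m$, the constant $C$ in Theorem 1 may be replaced by a slowly growing sequence $C_m$. For general $\delta_m$, a precise sufficient condition is

$$
\sum_m\min(\delta_m,1/C_m)=\infty .
$$

Indeed, take $d_k=\min(\delta_{m+k},1/C_{m+k})$ in the proof of the Lemma. The error is then $\sum_k C_{m+k}h_k^2\le t^2/S\to0$.

**4. Continuity inside $M$.** Like Li's proofs, Theorem 2 concerns limits at the boundary. For her stochastic differential equations (Stratonovich form, $C^2$ noise coefficients, $C^1$ drift), continuity at interior points follows from Theorem 1 by the usual localization.

Embed $M$ as a closed submanifold of a Euclidean space, extend the coefficients, and cut them off outside the ball of radius $R$. The resulting Itô coefficients are Lipschitz. By the Doob and Gronwall inequalities, the cut-off solutions satisfy

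$$
\mathbb E\sup_{s\le t}|F^R_s(y)-F^R_s(x)|^2\le c_{R,t}|y-x|^2 .
$$

They agree with the original solutions until they leave that ball. By Theorem 1, the original solution from $x$ stays in the ball of radius $R-1$ up to time $t$ with probability tending to $1$ as $R\to\infty$. So it is continuous in probability in its starting point, uniformly on $[0,t]$. Hence $P_tf$ is continuous for bounded continuous $f$, and in case (b) we get $P_tC_0(M)\subset C_0(M)$.
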